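\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{Nonlinear stability of the steady layers of two-dimensional free convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toh and Matsumoto found layer solutions, of finite and of infinite temperature type, to the two-dimensional Boussinesq equations in a stagnation flow of strain rate $A$. We prove that all of them are nonlinearly asymptotically stable to two-dimensional disturbances, for every Prandtl number, layer strength and direction of gravity. For the finite temperature type, a disturbance may have any amplitude if it varies slowly enough along the layer. For the Burgers T-vortex layer we obtain the exact decay rate $te^{-At}$ and the limiting shape of the disturbance. We also determine its stability threshold when the dimensionless temperature jump $R$ is large. Disturbances below $e^{-C_1R}$ remain small and decay. Unless the layer is horizontal, some disturbances below $e^{-c_1R}$ grow to a fixed fraction of the strength of the layer.
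\end{abstract}

\maketitle

\section{Introduction}

Thin fronts between hot and cold fluid are the typical fine structures of two-dimensional free convection, which is governed by
\begin{equation}
\partial_tT+\mathbf u\cdot\nabla T=\kappa\triangle T,\qquad
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\alpha gT\hat{\mathbf e}+\nu\triangle\mathbf u,\qquad
\nabla\cdot\mathbf u=0 .
\end{equation}
Here $\kappa$ is the diffusivity, $\nu$ the viscosity, $\alpha gT$ the buoyancy, and $\hat{\mathbf e}=(e_1,e_2)=(\cos\varphi,\sin\varphi)$ points upward. Toh and Matsumoto \cite{tm} modeled the fronts by exact solutions in the stagnation flow $(-Ax,Ay)$, with $\nu=\kappa$. They distinguished a finite temperature (FT) type, whose main example is the Burgers T-vortex layer, from an infinite temperature (IT) type. They also observed that temperature profiles depending only on $x$ relax to the FT profile. This leaves out the disturbances that bend the layer and can excite Kelvin--Helmholtz or Rayleigh--Taylor instability.

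The same FT layer is the model of Corcos and Sherman \cite{cs} for the braid between Kelvin--Helmholtz billows, which Smyth \cite{sm} extended to larger Prandtl numbers. The instability of braids has been studied numerically \cite{st,sm,mp}, and stretching is known to inhibit the instability of an inviscid vorticity strip \cite{dr}. To our knowledge, no stability theorem for these Boussinesq layers is available. Their three-dimensional analogues behave in opposite ways. The Burgers vortex layer is linearly unstable above a critical Reynolds number \cite{bk}. The Burgers vortex tube is stable at every Reynolds number, by a theorem of Gallay and Maekawa \cite{gm}. That theorem is the closest rigorous result. It concerns small disturbances and does not estimate how the basin of attraction shrinks as the Reynolds number grows.

In this paper we prove that every FT and IT layer is nonlinearly stable, in a form that admits large disturbances (Theorem 1). For the Burgers T-vortex layer with temperature jump $\Theta$, we find the exact law of decay (Theorem 2). We also show that, unless this layer is horizontal, the logarithm of its stability threshold is of order exactly $-R$ for large $R$ (Theorem 3), where
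\begin{equation}
R=\frac{\alpha g\Theta}{A^{3/2}\kappa^{1/2}} .
\label{R}
\end{equation}

As in \cite{gm}, we use the fact that stretching weakens variations along the structure. Here this does not decouple the problem, because the velocity across the layer does not vanish in the limit of long waves. The key observation is that a vorticity source in divergence form contributes little to this velocity, and both the buoyancy torque and the nonlinear terms have that form. The use of integrable Fourier transforms \cite{gi} and of large, slowly varying data \cite{cg} comes from the theory of the Navier--Stokes equations.

Section II treats the linearized problem. Section III states and proves the three theorems, and Section IV contains concluding remarks.

\section{Burgers vortex layer type solutions and their linear stability}

We measure time, length and temperature in units of $1/A$, $\sqrt{\kappa/A}$ and $A^{3/2}\kappa^{1/2}/\alpha g$, and put $\sigma=\nu/\kappa>0$. The equations for the temperature and the vorticity $\zeta$ are
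\begin{equation}
\partial_tT+\mathbf u\cdot\nabla T=\triangle T,\qquad
\partial_t\zeta+\mathbf u\cdot\nabla\zeta=\sigma\triangle\zeta+e_2\partial_xT-e_1\partial_yT .
\end{equation}
A \emph{layer} is a solution $T=\theta(x)+\lambda t$, $\mathbf u=(-x,y+V(x))$. With $\Omega=V'$, it satisfies
\begin{equation}
\theta''+x\theta'=\lambda,\qquad \sigma\Omega''+x\Omega'+e_2\theta'=0 .
\label{layer}
\end{equation}
The general solution is
\begin{equation}
\theta'=e^{-x^2/2}\Big(\theta'(0)+\lambda\int_0^xe^{\xi^2/2}d\xi\Big),\qquad
\Omega'=e^{-x^2/2\sigma}\Big(\Omega'(0)-\frac{e_2}{\sigma}\int_0^x\theta'e^{\xi^2/2\sigma}d\xi\Big).
\end{equation}
By l'H\^opital's rule,
\begin{equation}
|\theta'|\le C(1+|x|)^{-1},\qquad |\Omega'|\le C(1+|x|)^{-2}.
\label{tails}
\end{equation}
In particular $\Omega$ is bounded. The FT type is $\lambda=0$. The IT type is $\lambda\neq0$; its velocity and temperature gradient are steady, while the temperature drifts uniformly.

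The Burgers T-vortex layer, or \emph{Burgers layer}, is given by $\theta'=Re^{-x^2/2}/\sqrt{2\pi}$ and $\Omega'(0)=\Omega(\pm\infty)=V(0)=0$. Since $\varphi$ is arbitrary, we may take $R\ge0$. The function $\Omega$ is even, is proportional to $e_2R$, and has Gaussian decay. Integrating Eq.~\eqref{layer} gives $V(\pm\infty)=\pm e_2R/2$.

We write a real disturbance of a layer as
\begin{equation}
(T-\theta-\lambda t,\ \zeta-\Omega)=e^{-t}\int U(x,k,t)\,e^{i\ell y}\,dk,\qquad
U=(\vartheta,\omega),\qquad \ell=\ell(t)=ke^{-t}.
\label{rep}
\end{equation}
For disturbances localized in $y$, $dk$ is Lebesgue measure. For periodic or almost periodic ones, it is counting measure on a countable subgroup of $\mathbb R$. No constant in the stability estimates depends on this choice.

Let $\|\cdot\|$ be the $L^1$ norm in $x$, with $\|U\|=\|\vartheta\|+\|\omega\|$. The size of the disturbance is
\begin{equation}
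\cD(t)=e^{-t}\int\|U(k,t)\|\,dk .
\end{equation}
The disturbance velocity is represented as in Eq.~\eqref{rep}, with amplitudes given by the Biot--Savart law,
\begin{equation}
w_1=\tfrac i2(\sgn k)\,E*\omega,\qquad w_2=\tfrac12(E\sgn x)*\omega,\qquad E(x)=e^{-|\ell||x|}.
\end{equation}
Here $\sgn0=0$, and $\partial_xw_1+i\ell w_2=0$. We also need a seminorm that measures the vorticity only on the scale of a wavelength:
\begin{equation}
N_\ell(\omega)=\sup\Big\{\Big|\int\phi\,\omega\,dx\Big|:\ \|\phi\|_\infty\le1,\ \|\phi'\|_\infty\le|\ell|\Big\}\le\|\omega\| .
\end{equation}
We write $N_\ell(U)=N_\ell(\omega)$ and $N(t)=N_{\ell(t)}(U(t))$. Then
\begin{equation}
\|w_1\|_\infty\le\tfrac12N,\qquad |\ell|\,\|w_1\|\le N,\qquad
\|w_2\|_\infty\le\tfrac12\|\omega\|,\qquad \|\partial_xw_1\|_\infty\le\tfrac12|\ell|\,\|\omega\| .
\label{bs}
\end{equation}
For the first bound take $\phi$ to be a translate of $E$. For the second take $\phi=\frac12|\ell|E*f$ with $\|f\|_\infty\le1$. Thus $\cD$ bounds the disturbance velocity pointwise. It also bounds the $L^1$ norms across the layer of the temperature and vorticity disturbances, uniformly in $y$.

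The amplitudes obey
\begin{equation}
\partial_tU=\begin{pmatrix}\mathcal P_1\vartheta-w_1\theta'\\
\mathcal P_\sigma\omega-w_1\Omega'+e_2\partial_x\vartheta-i\ell e_1\vartheta\end{pmatrix}
-\partial_xF_1-i\ell F_2,
\label{eq}
\end{equation}
where
\begin{equation}
\mathcal P_df=d(\partial_x^2-\ell^2)f+\partial_x(xf)-i\ell Vf,\qquad
F_j(k)=e^{-t}\int w_j(k-k')\,U(k')\,dk' .
\end{equation}
Let $\cS_k(t)$ be the solution operator of the linearized equation, in which $F_1=F_2=0$. The evolution from time $s$ to time $t$ is then $\cS_{\ell(s)}(t-s)$.

Put $n=1$ for a Burgers layer and $n=4$ for any other layer, and let
\[
\rho(k)=\min(1,|k|)^{1/2},\qquad J(t)=t^{-1/2}+t^n .
\]
Put $\Lambda(k)=1+\log(1/|k|)$ if $\lambda\ne0$ and $0<|k|<1$, and $\Lambda(k)=1$ otherwise. The product $\rho\Lambda$ is bounded.

\medskip\noindent\textbf{Proposition.} \emph{For every layer there is a constant $K$ such that, for all real $k$, all $t>0$ and all integrable pairs $U_0=(\vartheta_0,\omega_0)$ and $F$,}
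\begin{align}
\|\cS_k(t)U_0\|&\le K(1+t)^n\big(\|\vartheta_0\|+\Lambda(k)\|\omega_0\|\big),\label{p1}\\
\|\cS_k(t)\partial_xF\|&\le KJ(t)\|F\|,\label{p2}\\
N_{\ell(t)}\big(\cS_k(t)\partial_xF\big)+|k|\,\|\cS_k(t)F\|&\le K\rho(k)J(t)\|F\| .\label{p3}
\end{align}
\emph{For a Burgers layer, $K\le e^{C(1+R)}$ with $C$ depending only on $\sigma$.}
\medskip

The proof occupies the rest of this section. Set
\[
r=1+\|\theta'\|_\infty+\|\Omega\|_\infty+\|\Omega'\|_\infty ,
\]
which is comparable to $1+R$ for a Burgers layer. Until the end of Subsection A, constants $C$ depend only on $\sigma$.

\emph{The scalar problem.} Let $S(t,s)$ be the propagator of $\partial_tf=\mathcal P_df$, with $d=1$ or $\sigma$. Define
\[
\Gamma(t,s)=\exp\Big(-d_0\int_s^t\ell^2d\tau\Big),\qquad d_0=\min(1,\sigma),\qquad j(\tau)=(e^{2\tau}-1)^{-1/2}.
\]
We claim that
\begin{align}
\|S(t,s)f\|&\le\Gamma(t,s)\|f\|,\label{s1}\\
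\|S(t,s)\partial_xf\|&\le\Gamma(t,s)\big[Cj(t-s)+\|\Omega\|_\infty|\ell(s)|\min(1,t-s)\big]\|f\|,\label{s2}\\
N_{\ell(t)}\big(S(t,s)\partial_xf\big)&\le(1+\|\Omega\|_\infty)\,|\ell(s)|\,\|f\| .\label{s3}
\end{align}
Let $X$ be the Ornstein--Uhlenbeck process $dX=-X\,d\tau+\sqrt{2d}\,dB$ with $X_s=x$. The Feynman--Kac formula gives $\int\phi\,Sf\,dx=\int\Phi f\,dx$, where
\begin{equation}
\Phi(x)=e^{-d\int_s^t\ell^2d\tau}\;\mathbb E\Big[\phi(X_t)\exp\Big(-i\int_s^t\ell(\tau)V(X_\tau)\,d\tau\Big)\Big].
\label{fk}
\end{equation}
This proves Eq.~\eqref{s1}.

The path is $e^{s-\tau}x$ plus a process independent of $x$, and $\int_s^t|\ell|\,d\tau\le|\ell(s)|\min(1,t-s)$. Hence $|\Phi'|\le\|\phi'\|_\infty+\|\Omega\|_\infty|\ell(s)|\|\phi\|_\infty$, which proves Eq.~\eqref{s3}.

For Eq.~\eqref{s2}, condition on $X_t$ before differentiating. The conditioned path is $x\sinh(t-\tau)/\sinh(t-s)$ plus a process whose law does not depend on $x$. So the $x$-derivative of the phase is at most $\|\Omega\|_\infty\int_s^t|\ell|\,d\tau$. The $x$-derivative of the Gaussian density of $X_t$ has $L^1$ norm at most $Cj(t-s)$. These two contributions give Eq.~\eqref{s2}.

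Duhamel's formula now turns the linearized equation into a Volterra equation with a weakly singular kernel. Iteration defines $\cS_k(t)$ on data of the forms $F$ and $\partial_xF$. We denote the free term in Duhamel's formula by $U^0(t)$.

\emph{Long waves.} Let $|k|\le1$, and suppose that $\|U^0(t)\|\le a(1+t^{-1/2})$ and $N_{\ell(t)}(U^0(t))\le b$ for all $t$. The two subsections below show that
\begin{equation}
\|U(t)\|\le\|U^0(t)\|+K(1+t)^n(a+\Lambda b),\qquad N(t)\le K(1+t)^n(b+\rho a).
\label{long}
\end{equation}
For the data $U_0$ we have $\|U^0(t)\|\le a=\|U_0\|$ and $b=\|\omega_0\|$. For the data $\partial_xF$ we may take $a=Cr\|F\|$ and $b=r|k|\|F\|$. Since $|k|\Lambda\le C\rho$, Eq.~\eqref{long} gives the Proposition for $|k|\le1$, after enlarging $K$ by a factor $Cr$.

\emph{Short waves.} Let $|k|>1$ and $h=c_0/r$, where $c_0<1$ is small and depends only on $\sigma$. For $0\le t-s\le h$, Eqs.~\eqref{bs}, \eqref{s1} and \eqref{s2} give
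\begin{equation}
\|U(t)\|\le\Gamma(t,s)\|U(s)\|+C\int_s^t\Gamma(t,\tau)\Big(\frac r{|\ell(\tau)|}+|\ell(\tau)|+\frac1{\sqrt{t-\tau}}\Big)\|U(\tau)\|\,d\tau .
\label{short}
\end{equation}
Consider the running maximum of $\|U(t)\|/\Gamma(t,s)$. The singular term contributes at most $Ch^{1/2}$ times this maximum and can be absorbed. Gronwall's inequality then yields
\[
\|U(t)\|\le\|U(s)\|\exp\Big[Ch^{1/2}+\int_s^t\Big(\frac{Cr}{|\ell|}+C|\ell|-d_0\ell^2\Big)d\tau\Big].
\]
On a full step $t-s=h$, the term $Ch^{1/2}$ can be included in the integral, because $h^{-1/2}=(r/c_0)^{1/2}\le C(r/|\ell|+|\ell|)$. We multiply these bounds over successive steps and use $d\tau=-d\ell/\ell$. For $t\le\log|k|$ this gives
\[
\|U(t)\|\le C\|U_0\|\exp\int_1^\infty\Big[\frac{Cr}\ell+(C\ell-d_0\ell^2)_+\Big]\frac{d\ell}\ell\le e^{Cr}\|U_0\| .
\]
At later times the long-wave estimate applies. This proves Eq.~\eqref{p1}.

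Next let the data be $\partial_xF$ or $kF$, and let $t\le h$. We have $|\ell(\tau)|\Gamma(t,\tau)\le C(t-\tau)^{-1/2}$. Hence the free term is at most $Ct^{-1/2}\|F\|$, and the kernel in Eq.~\eqref{short} is at most $C(r+(t-\tau)^{-1/2})$. Moreover
\[
t^{1/2}\int_0^t\big(r+(t-\tau)^{-1/2}\big)\tau^{-1/2}d\tau\le2c_0+\pi c_0^{1/2}.
\]
For small $c_0$ it follows that $\|U(t)\|\le Ct^{-1/2}\|F\|$ on $(0,h]$. Applying Eq.~\eqref{p1} from time $h$ proves Eqs.~\eqref{p2} and \eqref{p3}. It remains to establish Eq.~\eqref{long}.

\subsection{Finite temperature type: the Burgers layer}

For a Burgers layer, $\|V\|_\infty+\|\theta'\|+\|\Omega\|+\|\Omega'\|\le Cr$. We treat $-i\ell VU$ as a source and use the propagator $S^0$ obtained by deleting $V$ from $\mathcal P_d$. It obeys Eqs.~\eqref{s1}--\eqref{s3} without the terms in $\|\Omega\|_\infty$.

By incompressibility, $w_1\Omega'=\partial_x(w_1\Omega)+i\ell w_2\Omega$. The whole source of vorticity is therefore
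\[
\partial_x(e_2\vartheta-w_1\Omega)-i\ell(e_1\vartheta+w_2\Omega+V\omega).
\]
Equations \eqref{s1} and \eqref{s3} give, for every $k$,
\begin{equation}
N_{\ell(t)}\big(\omega(t)-S^0(t,s)\omega(s)\big)\le Cr\int_s^t|\ell|\,\|U\|\,d\tau .
\label{gain}
\end{equation}
Thus $N\le P$, where we define the nondecreasing functions
\[
P(t)=b+Cr\int_0^t|\ell|\,\|U\|\,d\tau,\qquad I(t)=r\int_0^tP\,d\tau .
\]
All sources other than $e_2\partial_x\vartheta$ have norm at most $Cr(N+|\ell|\|U\|)$. We estimate $\vartheta$ first. We then estimate $\omega$, using Eq.~\eqref{s2} and the integrability of $j$ for the remaining source. The result is
\[
\|U\|\le\|U^0\|+C(a+P+I).
\]
For $|k|\le1$ it follows that
\[
\frac d{dt}\big(P+e^{-t/2}I\big)\le Cre^{-t/2}\big(P+e^{-t/2}I\big)+Cr|k|a\,e^{-t}(1+t^{-1/2}).
\]
Hence $P\le e^{Cr}(b+|k|a)$ and $I\le rtP$. This proves Eq.~\eqref{long} with $n=1$ and $K=e^{Cr}$.

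\subsection{Infinite temperature type and the remaining layers}

Now we use only Eq.~\eqref{tails}, and constants may depend on the layer. The shear $V$ may be unbounded, and the jump $[\Omega]=\Omega(\infty)-\Omega(-\infty)$ may be nonzero. This jump produces a feedback that persists as $\ell\to0$, but we show that it is purely oscillatory.

Put $\gamma(t)=\int E\omega\,dx$, so that $w_1(0,t)=\frac i2(\sgn k)\gamma(t)$. Take $\phi=e^{-|\ell(t)||x|}$ in Eq.~\eqref{fk}. Since $\mathbb E|X_\tau|\le C(1+|x|)$ and $V$ grows at most linearly,
\[
|\Phi(x)-1|\le C\min\big(1,|\ell(s)|(1+|x|)\big).
\]
Together with Eq.~\eqref{bs}, this gives at time $s$
\[
|\Phi w_1-w_1(0)|+|w_1-w_1(0)|\le C|\ell|^{1/2}(1+|x|)^{1/2}\|\omega\| .
\]
The weight $(1+|x|)^{1/2}$ is integrable against $|\Omega'|$. We test Duhamel's formula for $\omega$ with $\phi$ and use Eqs.~\eqref{s1} and \eqref{s3} for the buoyancy terms. We obtain
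\begin{equation}
\Big|\gamma(t)+\frac i2(\sgn k)[\Omega]\int_0^t\gamma\,ds\Big|\le P(t),\qquad
P(t)=b+C\int_0^t|\ell|^{1/2}\|U\|\,ds .
\end{equation}
The coefficient of $\int_0^t\gamma\,ds$ is imaginary, so its integrating factor has modulus one. Hence $|\int_0^t\gamma\,ds|\le tP$ and $|\gamma|\le C(1+t)P$.

We also have $\|w_1\Omega'\|\le C|\gamma|+C|\ell|^{1/2}\|\omega\|$. Duhamel's formula and Eq.~\eqref{s3} then give
\[
N(t)+\int_0^t\|w_1\Omega'\|\,ds\le C(1+t)^2P .
\]

If $\lambda=0$ or $k=0$, then $\|w_1\theta'\|\le CN$. Otherwise we split the integral at $|x|=1/|\ell|$ and find
\[
\|w_1\theta'\|\le C\big(1+\log(1/|\ell|)\big)\|w_1\|_\infty+C|\ell|\,\|w_1\| .
\]
In all cases $\|w_1\theta'\|\le C\Lambda(1+t)N$. Estimating $\vartheta$ and then $\omega$ by Eqs.~\eqref{s1} and \eqref{s2}, we get
\[
\|U\|\le\|U^0\|+Ca+C\Lambda(1+t)^4P .
\]
Consequently
\[
P'\le C\rho\,e^{-t/2}\big[a(1+t^{-1/2})+\Lambda(1+t)^4P\big].
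\]
Since $\rho\Lambda$ is bounded, $P\le C(b+\rho a)$. This proves Eq.~\eqref{long} with $n=4$ and completes the proof of the Proposition.

\section{Extension to finite amplitudes}

By a solution of Eq.~\eqref{eq} we mean a continuous function of time, with values in $L^1(dx\,dk)$, such that
\begin{equation}
U(t)=\cS_k(t)U_0-\int_0^t\cS_{\ell(s)}(t-s)\big[\partial_xF_1+i\ell(s)F_2\big](s)\,ds .
\label{duh}
\end{equation}
Put $m(k)=\|\vartheta_0(k)\|+\Lambda(k)\|\omega_0(k)\|$ and assume that $\int m\,dk<\infty$. For an FT layer, $\int m\,dk=\cD(0)$.

By the Proposition, Eq.~\eqref{duh} is a quadratic Volterra equation with a locally integrable kernel. The contraction principle gives a unique local solution, which continues as long as $\cD$ stays bounded.

\subsection{Stability and the law of decay}

\noindent\textbf{Theorem 1.} \emph{Take any $\sigma>0$, any $\varphi$, and any FT or IT layer. For every $M>0$ there are $\delta>0$ and $C_M$ such that, if}
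\[
\int m\,dk\le M,\qquad \int\min(1,|k|)^{1/2}\,m\,dk\le\delta,
\]
\emph{then the solution exists for all time and}
\begin{equation}
\cD(t)\le C_M(1+t)^ne^{-t}\int m\,dk .
\end{equation}
\emph{Here $n=1$ for a Burgers layer and $n=4$ otherwise.}

\medskip\noindent\emph{Proof.} Define
\[
(\cW,\cY,\cZ)=(1+t)^{-n}\int\big(\|w_1\|_\infty,\ \|U\|,\ \rho(k)\|U\|\big)\,dk .
\]
We have $\rho(\ell(s))\le\rho(k)\le\rho(k-k')+\rho(k')$. At time $s$, Eq.~\eqref{bs} therefore gives
\[
\int\|F_1\|\,dk\le e^{-s}(1+s)^{2n}\cW\cY,\qquad
\int\rho\|F_j\|\,dk\le e^{-s}(1+s)^{2n}\cY\cZ\quad(j=1,2).
\]
Let $q(t,s)=(1+(t-s)^{-1/2})e^{-s/2}$. The Proposition yields
\begin{align}
\cW(t)&\le KM+CK\int_0^tq\,\cY\cZ\,ds,\label{n1}\\
\cY(t)&\le K\int m\,dk+CK\int_0^tq\,(\cW+\cZ)\cY\,ds,\label{n2}\\
\cZ(t)&\le K\delta+CK\int_0^tq\,\cY\cZ\,ds .\label{n3}
\end{align}
It is the factor $\rho$ in Eq.~\eqref{p3} that keeps $\cY^2$ out of these inequalities, and $\cW\cY$ out of the first.

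We use the following form of Gronwall's inequality. If $f\ge0$ is locally bounded and $f\le f_0+B\int_0^tqf\,ds$ with constants $f_0$ and $B$, then $f\le C(B)f_0$ for all $t$. To see this, divide $[0,\infty)$ into finitely many intervals $[t_i,t_{i+1})$ on each of which $B\int_{t_i}^tq\,ds\le\frac12$, and bound the suprema in turn.

Take $\delta<1/M$, so that $\cY\cZ<1$ initially. As long as $\cY\cZ\le1$, Eq.~\eqref{n1} gives $\cW\le C_M$. Equation \eqref{n2} then gives $\cY\le C_M$, and Eq.~\eqref{n3} gives $\cZ\le C_M\delta$. For small $\delta$ these bounds imply $\cY\cZ\le\frac12$. By continuity they hold for all time. Applying Gronwall's inequality once more to Eq.~\eqref{n2} gives $\cY\le C_M\int m\,dk$. \hfill$\square$
\medskip

Since $\rho\le1$, the theorem covers all sufficiently small disturbances. It also covers large ones. Take any disturbance of an FT layer with $\cD(0)<\infty$, and replace $y$ by $\epsilon y$ in the initial data. The first integral in the hypothesis is unchanged, and the second tends to zero with $\epsilon$ by dominated convergence. So the disturbance decays for small $\epsilon$, whatever its amplitude. The same holds for pure temperature disturbances of an IT layer.

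\medskip\noindent\textbf{Theorem 2.} \emph{Take a Burgers layer with $R>0$, and put $Z=(\theta',\Omega')$. For each solution in Theorem 1 there is an integrable function $H(k)$ such that}
\begin{equation}
\int\big\|t^{-1}U(k,t)+H(k)Z\big\|\,dk\to0\qquad(t\to\infty).
\end{equation}
\emph{There are arbitrarily small data with $H\not\equiv0$. For these, $\cD(t)/(te^{-t})$ has a positive limit.}

\medskip\noindent\emph{Proof.} First fix $k$ and consider a linearized solution with integrable data, so that $\|U(t)\|=O(1+t)$. For fixed $s$, Eq.~\eqref{fk} and dominated convergence show that
\[
\int E\,S^0(t,s)\omega(s)\,dx\to e^{-\sigma\ell(s)^2/2}\int\omega(s)\,dx\qquad(t\to\infty).
\]
By Eq.~\eqref{gain}, $\gamma(t)=\int E\omega\,dx$ differs from the left side by $O((1+s)e^{-s})$, uniformly in $t$. Since $s$ is arbitrary, $\gamma$ has a limit $\gamma_\infty$. The choice $s=0$ gives
\begin{equation}
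\gamma_\infty=e^{-\sigma k^2/2}\int\omega_0\,dx+O\big(|k|\,\|U_0\|\big).
\label{ginf}
\end{equation}
Put $H=\frac i2(\sgn k)\gamma_\infty$. The last bound in Eq.~\eqref{bs} shows that $\|(w_1-H)Z\|\to0$. Hence, in $L^1$,
\[
\partial_tU=\mathcal LU-HZ+o(1),\qquad
\mathcal LU=\big(\vartheta''+(x\vartheta)',\ \sigma\omega''+(x\omega)'+e_2\vartheta'\big).
\]
The semigroup $e^{t\mathcal L}$ is bounded, by Eqs.~\eqref{s1} and \eqref{s2} with $k=0$. Differentiating Eq.~\eqref{layer} gives $\mathcal LZ=0$. Thus $U=-tHZ+o(t)$. The same conclusion holds for data $\partial_xF$, by restarting at $t=1$.

Now divide Eq.~\eqref{duh} by $t$. For almost every $(k,s)$, the integrand converges to a multiple of $Z$. For $s\le t-1$ it is bounded by $C(\|F_1\|+\|F_2\|)$, which is integrable in $(k,s)$ by Theorem 1. The range $t-1<s<t$ contributes $O(e^{-t/2})$. The free term is dominated by $Cm(k)$. Dominated convergence proves the first assertion.

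Finally, take $\vartheta_0=0$ and a fixed vorticity profile with nonzero integral, placed at small nonzero wavenumbers. By Eq.~\eqref{ginf}, the linearized solution has $H\not\equiv0$. If the data are multiplied by $\epsilon$, the nonlinear correction to $H$ is $O(\epsilon^2)$. So $H\not\equiv0$ for small $\epsilon>0$. \hfill$\square$
\medskip

The pair $Z$ is the infinitesimal translation of the layer. To leading order, therefore, the disturbed state is the original layer displaced to the curve
\[
x=te^{-t}\int H(k)\exp(ike^{-t}y)\,dk .
\]

\subsection{The threshold for strong layers}

\noindent\textbf{Theorem 3.} \emph{Consider the Burgers layer.}

\emph{(a) There is $C_1=C_1(\sigma)$ such that, for all $R\ge0$ and all $\varphi$, the condition $\cD(0)\le e^{-C_1(1+R)}$ implies global existence and}
\[
\cD(t)\le e^{C_1(1+R)/2}(1+t)e^{-t}\,\cD(0).
\]

\emph{(b) If $\sin\varphi\ne0$, there is $c_1=c_1(\sigma,\varphi)>0$ with the following property. For every sufficiently large $R$ there are smooth initial data, periodic in $y$ and compactly supported in $x$, such that}
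\[
\cD(0)\le e^{-c_1R},\qquad \cD(t)\ge c_1R\quad\text{for some }t\le1 .
\]

\noindent\emph{Proof of (a).} Since $\cW,\cZ\le\cY$, Eq.~\eqref{n2} gives $\cY(t)\le K\cD(0)+CK\sup_{s\le t}\cY(s)^2$. If $4CK^2\cD(0)<1$, continuity gives $\cY\le2K\cD(0)$ for all time. The claim follows from $K\le e^{C(1+R)}$. \hfill$\square$

\medskip\noindent\emph{Proof of (b).} Write $V=R\bar V$, where $\bar V$ does not depend on $R$. The part of the vorticity equation proportional to $R$ is the Rayleigh operator
\[
L_\ell\,\omega=-i\ell\bar V\omega-w_1\bar V'' .
\]
On $L^2(\mathbb R)$ its first term is bounded and skew-adjoint. Its second term is compact, with norm at most $C/|\ell|$. The operator is norm continuous in $\ell\ne0$, and $L_0=0$. Below, constants depend on $\sigma$ and $\varphi$ but not on $R$.

\emph{Step 1: an unstable eigenvalue.} We recall the long-wave instability of Drazin and Howard \cite{dh}, with a short proof. Seek an eigenvalue $-i\ell c$ with $\ell>0$ and $\operatorname{Im}c>0$. Write the stream function as $(\bar V-c)f_1$ and put $\xi=\ell x$. Rayleigh's equation becomes
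\[
\frac{df_1}{d\xi}=\frac{f_2}{G},\qquad \frac{df_2}{d\xi}=Gf_1,\qquad G=\big(\bar V(\xi/\ell)-c\big)^2 .
\]
Let $G_\pm=(\pm e_2/2-c)^2$. As $\ell\to0$, both $G-G_\pm$ and $1/G-1/G_\pm$ tend to zero in $L^1(\mathbb R_\pm)$, locally uniformly in $c$.

The solutions asymptotic to $e^{\mp\xi}(1,\mp G_\pm)$ at $\pm\infty$ are given by convergent Volterra series. They are analytic in $c$, and their values at $\xi=0$ tend to $(1,\mp G_\pm)$. Their determinant therefore tends to $G_++G_-=2c^2+e_2^2/2$, which vanishes at $c=i|e_2|/2$. By Hurwitz's theorem, $L_{k_0}$ has an eigenvalue $z_0$ with $\operatorname{Re}z_0>0$ for some $k_0>0$. From now on $dk$ is counting measure on $k_0\mathbb Z$.

\emph{Step 2: an indefinite quadratic form.} Off the imaginary axis, the spectrum of each $L_k$ consists of isolated eigenvalues of finite multiplicity. Choose $\mu\in(0,\operatorname{Re}z_0)$ so that no $L_k$, $k\in k_0\mathbb Z$, has spectrum on the line $\operatorname{Re}z=\mu$. Let $\Pi$ be the finite-rank spectral projection of $L_k$ for $\operatorname{Re}z>\mu$, and let $B=L_k-\mu$. Following the classical construction of Lyapunov forms \cite{dk}, put
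\[
Q=\int_0^\infty\Big[(e^{-\tau B}\Pi)^*e^{-\tau B}\Pi-\big(e^{\tau B}(1-\Pi)\big)^*e^{\tau B}(1-\Pi)\Big]d\tau .
\]
The integral converges in norm, and
\[
B^*Q+QB=\Pi^*\Pi+(1-\Pi)^*(1-\Pi)\ge\tfrac12 .
\]
Modulo compact operators, $e^{\tau B}$ is $e^{-\mu\tau}$ times a unitary operator. Hence $Q+1/(2\mu)$ is compact. We approximate it by a self-adjoint operator $M_k$ of finite rank with range in $C_c^\infty$. If the approximation is close enough and $t_0\in(0,1]$ is small, then $Q_k=M_k-1/(2\mu)$ satisfies
\begin{equation}
2\operatorname{Re}\big\langle Q_k(L_{\ell(t)}-\mu)\omega,\omega\big\rangle\ge\tfrac14\|\omega\|_2^2\qquad(0\le t\le t_0).
\label{cone}
\end{equation}
For $k=0$ and for all large $|k|$, Eq.~\eqref{cone} holds on $[0,1]$ with $M_k=0$, and we make that choice. Only finitely many $k$ remain, so one $t_0$ serves for all. We take $M_{-k}$ to be the complex conjugate of $M_k$.

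Applied at $t=0$ to the eigenfunction for $z_0$, Eq.~\eqref{cone} shows that the form of $Q_{k_0}$ is positive on it. By density there is $\omega_*\in C_c^\infty$ with $\langle Q_{k_0}\omega_*,\omega_*\rangle>0$.

\emph{Step 3: nonlinear growth.} Let $\epsilon=e^{-\mu Rt_0/2}$. Take $\vartheta_0=0$, $\omega_0(k_0)=\epsilon\omega_*$ and $\omega_0(-k_0)=\epsilon\overline{\omega_*}$, with all other modes zero. Suppose that $\cD<c_2R$ throughout the part of $[0,t_0]$ on which the solution exists, where $c_2>0$ is chosen below. Then the solution exists on $[0,t_0]$.

The disturbance solves a linear parabolic system with smooth data and square integrable sources, whose drift is the strain plus a bounded divergence-free field. The usual $L^2$ energy identities therefore hold. Write $|f|_2^2=\sum_k\|f(k)\|_2^2$, and for a constant $\eta>0$ put
\[
\cQ=\sum_k\langle Q_k\omega(k),\omega(k)\rangle-\eta|\vartheta|_2^2 .
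\]
In the time derivative of the sum, the term $RL_\ell\omega$ is controlled by Eq.~\eqref{cone}. For the other terms we separate the two parts of $Q_k$.

In the part $-1/(2\mu)$, viscosity contributes $(\sigma/\mu)(|\partial_x\omega|_2^2+|\ell\omega|_2^2)$. This positive term absorbs the buoyancy terms at the cost of $C|\vartheta|_2^2$. The strain costs $C|\omega|_2^2$. The nonlinear term vanishes by incompressibility.

In the part $M_k$, all derivatives can be moved onto the smooth range of $M_k$. By Young's inequality, the vorticity component of $F_j$ has $|\cdot|_2$ norm at most $\cD|\omega|_2$. This part therefore costs at most $C(1+\cD)|\omega|_2^2+C|\vartheta|_2^2$.

For the temperature we use $|w_1|_2\le C|\omega|_2$, which holds because $w_1=0$ at $k=0$ and $|\ell|\ge k_0/e$ otherwise. It gives
\[
\frac d{dt}|\vartheta|_2^2\le|\vartheta|_2^2+CR|\omega|_2|\vartheta|_2\le(1+\mu R)|\vartheta|_2^2+C_2R|\omega|_2^2 .
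\]
With $\eta=1/(8C_2)$, these estimates combine to
\begin{equation}
\frac{d\cQ}{dt}\ge2\mu R\,\cQ+\Big(\frac R8-C-C\cD\Big)|\omega|_2^2+(\eta\mu R-C)|\vartheta|_2^2 .
\end{equation}
For small $c_2$ and large $R$ the last two terms are nonnegative. Hence
\[
\cQ(t_0)\ge e^{2\mu Rt_0}\cQ(0)=2\langle Q_{k_0}\omega_*,\omega_*\rangle\,e^{\mu Rt_0}.
\]
On the other hand, $\cQ\le\sum_k\langle M_k\omega,\omega\rangle\le C\cD^2\le CR^2$. This is a contradiction for large $R$. Thus $\cD$ reaches $c_2R$ by time $t_0$, while $\cD(0)=2\|\omega_*\|e^{-\mu Rt_0/2}$. We may take $c_1=\min(c_2,\mu t_0/4)$. \hfill$\square$

\section{Concluding remarks}

We have shown that all the stagnation-flow layers of Ref.~\cite{tm}, and their counterparts at any Prandtl number, are nonlinearly stable. Unlike the three-dimensional Burgers vortex layer, they have no critical strength. Every wavenumber along the layer is carried toward zero by the strain, so each mode spends only a finite time in the unstable band.

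Theorem 3 gives the growth that can occur during this time, and it has two consequences. First, fix the temperature jump and any disturbance of finite norm in dimensional variables, and let $A\to\infty$. Both $R$ and $\cD(0)$ tend to zero, so a strong enough strain restores the layer. Secondly, fix $A$ and let $\kappa\to0$. By Eq.~\eqref{R}, a non-horizontal layer can then be disturbed to a fixed fraction of its own strength by noise exponentially small in $\kappa^{-1/2}$. Asymptotic stability is therefore consistent with the roll-up of braids seen in simulations \cite{st,sm}. Keeping $R$ bounded requires a strain rate at least of order $(\alpha g\Theta)^{2/3}\kappa^{-1/3}$.

We have not shown that every large disturbance eventually decays. The exponent $n=4$ is not claimed to be optimal, and the sharp threshold for horizontal layers remains open. The extended flows of Ref.~\cite{tm}, which need an additional body force, are not treated here.

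\end{document}
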